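# Aperiodic Domination in Bounded-Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $(\sigma,\rho)$-DomSet, two fixed sets $\sigma,\rho$ of non-negative integers prescribe how many selected neighbors a selected or an unselected vertex may have. Parameterized by treewidth, the problem is fixed-parameter tractable (FPT) for ultimately periodic sets and W[1]-hard for certain sets with long gaps [Chapelle 2010]. Greilhuber, Schepper, and Wellnitz [STACS 2025] ask what happens for the remaining sets.

We show that tractability is the typical case. Our deterministic algorithm runs in FPT time whenever the forbidden degrees contain no large sumset-like pattern, which we call a *hole*. This condition holds for almost every pair of sets. It also gives a dichotomy: for $0\notin\rho$, the minimization problem is FPT for all supersets of $\sigma$ and $\rho$ if and only if all holes are small.

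For an individual pair, half-induced matchings separate the XNLP-hard cases from those solvable with a W[2]-oracle. For sets of bounded VC-dimension the oracle is unnecessary, which gives a second dichotomy. The lower bounds assume a non-uniform, almost-everywhere form of $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$.

## 1 Introduction

Many graph problems ask for a vertex set whose validity each vertex can check by counting its selected neighbors. Telle and Proskurowski [1, 2] gave these problems a common form. For $\sigma,\rho\subseteq\mathbb N=\{0,1,\dots\}$, a set $S\subseteq V(G)$ is a *$(\sigma,\rho)$-set* if $|N(v)\cap S|\in\sigma$ for all $v\in S$ and $|N(v)\cap S|\in\rho$ for all $v\notin S$. The problem $(\sigma,\rho)$-DomSet asks whether such a set exists, and $(\sigma,\rho)$-MinDomSet asks for one of at most a given size. Dominating Set, Perfect Code, and Lights Out are special cases.

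A long line of work studies these problems parameterized by treewidth. Running times $c^{\mathrm{tw}}n^{O(1)}$ are known for finite and cofinite sets [3, 4, 5] and for residue classes [6], with increasingly precise values of $c$. Greilhuber, Schepper, and Wellnitz [6] propose to determine the best constant for every pair of sets, or to show that there is none. The first step in this program is a qualitative question.

> For which sets $\sigma$ and $\rho$ is the problem FPT parameterized by treewidth, and when does an algorithm with running time $c^{\mathrm{tw}}n^{O(1)}$ exist?

**Beyond Periodic Sets.** Chapelle [7] proved tractability for ultimately periodic sets. He also proved W[1]-hardness when $\sigma$ has gaps of polynomial length, $\rho$ is cofinite, $\min\sigma\ge1$, and $\min\rho\ge2$. The representative sets of Focke et al. [4] extend to sets that miss only $n^{o(1)}$ of the integers up to $n$. These results cover a family of pairs of measure zero, and a classification of the other pairs is posed as an open problem in [6].

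Our answers are phrased in terms of two patterns.

**Definition 1.1 (Holes and matchings).** A *type* of dimension $d\ge1$ assigns to each coordinate $v\in[1..d]$ a set $\tau_v\in\{\sigma,\rho\}$. Vectors $a,b\in\mathbb N^d$ are *compatible* if $a_v+b_v\in\tau_v$ for all $v$. Two lists $a^1,\dots,a^q$ and $b^1,\dots,b^q$ form

- a *hole* of order $q$ if no $a^i$ is compatible with any $b^j$, and each list takes $q$ distinct values in every coordinate;
- a *half-induced matching* of order $q$ if $a^i$ is compatible with $b^j$ whenever $i=j$ and incompatible whenever $i<j$.

Let $\mathrm{hole}_k(n)$ and $\mathrm{him}_k(n)$ be the largest orders (or $1$, if that is larger) over all types of dimension at most $k$ and all vectors with entries in $[0..n]$. The pair has *small holes* if $\mathrm{hole}_k(n)=n^{o(1)}$ for every fixed $k$. *Small matchings* are defined in the same way.

In dimension one, a hole is a sumset that avoids $\sigma$ or avoids $\rho$.

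Since the sets are arbitrary, algorithms receive their restrictions to $[0..n]$ along with the $n$-vertex graph. For sets decidable in polynomial time this makes no difference. FPT means time $f(\mathrm{tw})\,n^{O(1)}$ for some function $f$.

**Main Theorem 1.** *Let $\sigma,\rho\subseteq\mathbb N$ be arbitrary. Given a graph $G$ with a tree decomposition of width $k-1$, we can decide for all $s$ whether $G$ has a $(\sigma,\rho)$-set of size $s$ in deterministic time*
$$\bigl(2k\cdot\mathrm{hole}_k(n)\bigr)^{O(k^3)}\cdot(\log n)^{O(k^2)}\cdot n^{O(1)}.$$
*In particular, the decision, minimization, maximization, and exact versions are FPT for every pair with small holes.*

Our lower bounds start from Chained Multicolored Clique. Its input graph is divided into $N$ layers, each consisting of $\kappa$ classes of $N$ vertices. The task is to choose one vertex per class so that chosen vertices in equal or consecutive layers are adjacent. With parameter $\kappa$, the problem is XNLP-complete, and hence W[$i$]-hard for all $i$ [8].

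**Hypothesis 1.2.** *For every $c$ there is a $\kappa$ such that, for all sufficiently large $N$, Chained Multicolored Clique has no Boolean circuit of size $N^c$.*

This is the non-uniform, almost-everywhere form of $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$. It follows from the corresponding form of $\mathrm{FPT}\ne\mathrm W[1]$. We use this form because an arbitrary set may be undecidable and may be hard only at rare input lengths. We do not use ETH or SETH, whose refutation was recently announced (see [9, 10]).

Minimization is trivial if $0\in\rho$, so the lower bounds exclude this case.

**Main Theorem 2.** *Fix $0<p<1$, and put each integer into $\sigma$ and into $\rho$ independently with probability $p$. Almost surely, the following hold.*

1. *All versions of $(\sigma,\rho)$-DomSet are FPT parameterized by treewidth.*
2. *If $0\notin\rho$ and Hypothesis 1.2 holds, then there is no $c$ for which $(\sigma,\rho)$-MinDomSet is solvable in time $c^{\mathrm{tw}}n^{O(1)}$.*

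The next result shows that no weaker condition than small holes guarantees tractability in a way that survives allowing more degrees.

**Main Theorem 3.** *Assume Hypothesis 1.2, and let $\sigma,\rho\subseteq\mathbb N$ with $0\notin\rho$. Then $(\sigma',\rho')$-MinDomSet is FPT parameterized by treewidth for all $\sigma'\supseteq\sigma$ and $\rho'\supseteq\rho$ if and only if $(\sigma,\rho)$ has small holes.*

For an individual pair, the relevant pattern is the half-induced matching. A set $\tau$ has *bounded VC-dimension* if the family of its translates $\{x\in\mathbb N: x+b\in\tau\}$, $b\in\mathbb N$, has finite VC-dimension. Examples are ultimately periodic sets, Sidon sets, and Boolean combinations of these.

**Main Theorem 4.** *Assume Hypothesis 1.2, and let $\sigma,\rho$ be non-empty with $0\notin\rho$.*

1. *If the matchings are not small, then $(\sigma,\rho)$-MinDomSet is not FPT, even parameterized by pathwidth.*
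2. *If the matchings are small, then all versions are solvable in FPT time with an oracle for Set Cover instances of solution size at most $\mathrm{tw}+1$. If both sets also have bounded VC-dimension, then no oracle is needed.*
3. *If $\mathrm{him}_1(n)$ is unbounded, then there is no $c$ for which $(\sigma,\rho)$-MinDomSet is solvable in time $c^{\mathrm{pw}}n^{O(1)}$, even with a path decomposition given.*

Part 2 is unconditional. If the matchings in Part 1 can be constructed efficiently, then we obtain ordinary XNLP-hardness (Remark 6.2).

**Our Contribution.** A random set has no period, misses a constant fraction of all integers, and has arbitrarily long gaps. No finite automaton can track the number of selected neighbors of a vertex, so the usual dynamic program has $n^{\Theta(\mathrm{tw})}$ states. Main Theorem 2 shows that the problem is FPT nonetheless. It also shows that the constant sought in [6] does not exist for almost every non-trivial minimization problem.

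Marx, Sankar, and Schepper [11] used half-induced matchings of sums for lower bounds on AntiFactor. Groenland et al. [12] showed that matchings in Kronecker powers control the size of representative sets, and they identified the *computation* of these sets as the bottleneck. Part 2 of Main Theorem 4 follows their approach. Main Theorem 1 is our main technical contribution, and it avoids this bottleneck because it never computes a representative set.

**Our Techniques.** Our algorithm evaluates the dynamic program on demand. It combines hashing modulo small numbers, as in [13], with the sunflower lemma [14]. It keeps a bounded list of failed requests, which is similar in spirit to the progressive algorithms of Fabiański et al. [15].

As in [5, 6, 16], the lower bounds pass through an intermediate problem. Our switch gadget is a three-state variant of a gadget from [5], and we use the size bound to enforce its behavior, as Greilhuber and Marx [17] do for their gadgets. Ruling out single-exponential time by a reduction to logarithmic width is a known method [9, 10].

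**The Special Case of Bounded Gaps.** Greilhuber et al. ask in particular about aperiodic sets with bounded gaps, such as the complement of the powers of two. Both behaviors occur (Section 7.3). The problem is FPT for that set, as one can also deduce from [4], and for the non-squares. In contrast, minimization is XNLP-hard when $\rho$ is the Thue–Morse set, whose gaps have length at most two.

**Further Directions.** Our classification leaves the following questions open.

- We do not obtain an FPT dichotomy for *all* individual pairs. If the matchings are small, the holes are not, and the VC-dimension is unbounded, then we only have the algorithm with a Set Cover oracle. Can the oracle be removed?
- Our lower bounds concern minimization, whereas Chapelle's theorem concerns existence. Existence can be trivial regardless of $\rho$, for example when $\sigma=\mathbb N$. Which pairs are hard for this version?
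- Does bounded $\mathrm{him}_1$ imply a single-exponential algorithm? This is closely related to an open problem in [12].

## 2 Technical Overview

### 2.1 Upper Bounds

A partial solution is described by the selected vertices of the bag and by a vector that counts the selected neighbors of each bag vertex. We never list these vectors. Instead, a node answers *queries* that place one of two conditions on each coordinate. A *test* asks that the count plus a given number be an allowed degree. A *probe* asks for a given residue modulo a small number.

Probes pass through join nodes by trying all ways to split the residue. They also reveal a small family of sunflowers whose cores describe all partial solutions. Tests cause two difficulties.

**Joining Two Languages.** At a join node, we must find a compatible pair in two large, implicitly given families. Two sunflowers can fail to be compatible on their petal coordinates only by forming a hole. On a core coordinate, one side has a single value, which we send to the other side as a test. After at most $k+1$ rounds, all core coordinates are settled.

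**Bounding the Number of Evaluations.** Each join creates new tests, so a node could receive $n^k$ different queries. We first try to answer a query from a stored sunflower. Many failed queries with pairwise different values would form a hole with that sunflower. Hence, all failed queries use one of a few values in some coordinate, and we recurse on those values. Each node therefore passes only few queries to its children.

In both steps, a coordinate carries either a test or a probe, but never both. This keeps the queries from becoming more complicated along the decomposition.

### 2.2 Lower Bounds

A half-induced matching of order $q$ and dimension $d$ lets $d$ vertices compare two numbers $i,j\in[1..q]$. They accept if $i=j$ and reject if $i<j$. Two such comparisons test equality. With polynomially large matchings, a constant number of vertices thus transmits $\log N$ bits. Section 5 turns this into a hard problem about counters, and Section 6 realizes the counters in a graph.

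For Main Theorem 3, we pass to a part of a hole in which different pairs have different sums. Allowing the sums on the diagonal then creates a half-induced matching.

## 3 Preliminaries

### 3.1 Basic Notation

Logarithms are binary, and $n\ge2$. We write $x|_J$ for the restriction of a vector $x$ to the coordinates $J$. For a fixed type, $x$ and $y$ are *compatible on $J$* if $x_v+y_v\in\tau_v$ for all $v\in J$. For $F\subseteq\mathbb N^I$, $J\subseteq I$, and $\gamma\in\mathbb N^J$, we write $F[\gamma]$ for the set of vectors in $F$ that are compatible with $\gamma$ on $J$.

We use three classical facts.

**Fact 3.1 ([14]).** Among more than $d!\,(q-1)^d$ distinct sets of size $d\ge1$, there are $q$ sets whose pairwise intersections are all equal.

**Fact 3.2 ([18]).** For all $P\ge1$, we have $\mathrm{lcm}(1,\dots,P)\ge2^{P-1}$.

**Fact 3.3 ([19]).** A family of VC-dimension $\Delta$ has at most $(u+1)^\Delta$ distinct intersections with a set of size $u$.

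### 3.2 Treewidth and Partial Solutions

We use nice tree decompositions in which every edge is introduced exactly once and the root and the leaves have empty bags [20, Chapter 7]. Node $t$ has a bag $X_t$ of size at most $k$. The graph $G_t$ consists of the vertices and edges introduced in the subtree of $t$.

A *label* is a pair $\lambda=(Z,s)$ with $Z\subseteq X_t$ and $s\in[0..n]$. It determines a type on $X_t$: we set $\tau_v=\sigma$ for $v\in Z$ and $\tau_v=\rho$ otherwise.

Consider the sets $S\subseteq V(G_t)$ with $S\cap X_t=Z$ and $|S\setminus X_t|=s$ that satisfy the degree condition at every vertex of $V(G_t)\setminus X_t$. The *language* $L[t,\lambda]$ consists of the vectors $(|N_{G_t}(v)\cap S|)_{v\in X_t}$ of these sets. Thus, $G$ has a $(\sigma,\rho)$-set of size $s$ if and only if the root language with label $(\emptyset,s)$ is non-empty.

The standard recurrences for $L[t,(Z,s)]$ are as follows, where $t'$, $t_1$, $t_2$ are the children of $t$.

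- **Leaf.** The language contains the empty vector if $s=0$ and is empty otherwise.
- **Introduce vertex $v$.** Extend each vector of $L[t',(Z\setminus\{v\},s)]$ by $x_v=0$.
- **Introduce edge $uv$.** Add a vector $e$ to each vector of $L[t',(Z,s)]$. Here $e_u=1$ if $v\in Z$, $e_v=1$ if $u\in Z$, and all other entries are zero.
- **Forget $v$.** Take the vectors of $L[t',(Z,s)]$ with $x_v\in\rho$ and those of $L[t',(Z\cup\{v\},s-1)]$ with $x_v\in\sigma$, and drop coordinate $v$.
- **Join.** Take the union of the sumsets $L[t_1,(Z,s_1)]+L[t_2,(Z,s_2)]$ over $s_1+s_2=s$.

A number $\beta_v$ is *admissible* for $v\in X_t$ if $0\le\beta_v\le\deg_G(v)-\deg_{G_t}(v)$. A vector is admissible if all its entries are. At a join node, $\deg_{G_t}=\deg_{G_{t_1}}+\deg_{G_{t_2}}$ on the bag, which gives the following.

**Observation 3.4.** Let $t$ be a join node. If $\beta_v$ is admissible at $t$ and $x$ lies in a language of one child, then $\beta_v+x_v$ is admissible at the other child.

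## 4 Upper Bound

Fix an integer $h\ge2$. We describe an algorithm that either solves the instance or finds a hole of order $h$. Set
$$m=k!\,(kh)^{k+1},\qquad P=km\lceil\log n\rceil+2,\qquad M=2^kP^{k+1}.$$
In Sections 4.1 to 4.3, $I$ is a set of at most $k$ coordinates with a fixed type.

**Definition 4.1 (Queries and flowers).** A *query* to $F\subseteq[0..n]^I$ assigns to each $v\in I$ either

- a *test* $\beta_v$, which requires $x_v+\beta_v\in\tau_v$, or
- a *probe* $(p,r)$ with $1\le p\le P$ and $0\le r<p$, which requires $x_v\equiv r\pmod p$.

An answer is a vector $x\in F$ that meets all requirements, or the correct statement that none exists.

A *flower* of order $q$ is a list of $q$ vectors together with a *core* $K\subseteq I$. The vectors agree on $K$ and take $q$ distinct values in each coordinate outside $K$. Their common restriction to $K$ is the *core value*. If $K=I$, the list repeats a single vector.

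### 4.1 Sampling a Single Language

**Lemma 4.2.** *Let $F\subseteq[0..n]^I$, $J\subseteq I$, and $\gamma\in\mathbb N^J$. In time $M^{O(1)}$, using at most $M$ queries whose tests are exactly $\gamma$, we can compute at most $M$ flowers of order $h$ in $F[\gamma]$ with the following property. For every $x\in F[\gamma]$, one of these flowers has a core $K$ whose core value agrees with $x$ on $K\setminus J$.*

*Proof.* For every $p\le P$ and every residue vector modulo $p$ on $I\setminus J$, ask the query with these probes and with the tests $\gamma$. Let $R$ be the set of returned vectors. There are at most $P^{k+1}$ queries, so $|R|\le P^{k+1}$.

For every $K\subseteq I$ and every restriction $\alpha$ of a vector of $R$ to $K$, we try to build a flower with core value $\alpha$. If $K=I$, we take $h$ copies of $\alpha$. Otherwise, we scan the vectors of $R$ that extend $\alpha$. We keep a vector if it differs from all previously kept vectors in every coordinate outside $K$. If $h$ vectors are kept, we output them. This yields at most $M$ flowers.

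Now fix $x\in F[\gamma]$. We construct $y^1,\dots,y^m\in R$ such that, for all $i$ and all $v\notin J$,
$$y^i_v=x_v\quad\text{or}\quad y^i_v\notin\{y^1_v,\dots,y^{i-1}_v\}.\tag{4.1}$$
Let $\Pi$ be the product of all non-zero numbers $|x_v-y^j_v|$ with $j<i$ and $v\notin J$. Then $1\le\Pi\le n^{km}<2^{P-1}$. By Fact 3.2, some $p\le P$ does not divide $\Pi$. The query with the residues of $x$ modulo $p$ is satisfied by $x$, so it returned a vector, which we take as $y^i$. If $y^i_v=y^j_v\ne x_v$ held for some $j<i$ and $v\notin J$, then $p$ would divide $x_v-y^j_v$ and hence $\Pi$. This proves (4.1).

The list $y^1,\dots,y^m$ contains a flower of order $kh$. This is clear if some vector occurs $kh$ times. Otherwise, the list has at least $k!\,(kh)^k$ distinct vectors, and we apply Fact 3.1 to the sets $\{(v,y^i_v):v\in I\}$. Let $K$ be the core of this flower and $\alpha$ its core value. By (4.1), only the value $x_v$ can repeat in a coordinate $v\notin J$. So $\alpha$ agrees with $x$ on $K\setminus J$.

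It remains to see that we output a flower for $(K,\alpha)$. This is immediate if $K=I$. Otherwise, each kept vector shares a value outside $K$ with at most $k$ of the $kh$ members of the flower. Fewer than $h$ kept vectors thus cannot block all members, and the scan keeps at least $h$ vectors. ∎

We refer to this procedure as *sampling* $F[\gamma]$.

### 4.2 The Join Operation

**Lemma 4.3.** *Let $A,B\subseteq[0..n]^I$. With $M^{O(k)}$ time and queries, we can find a compatible pair $(a,b)\in A\times B$, correctly report that none exists, or find a hole of order $h$. Every test sent to one family in a coordinate $v$ is the $v$-entry of a vector of the other family.*

*Proof.* We define a recursive procedure $\mathrm{Pair}(J,\gamma)$ for $J\subseteq I$ and $\gamma\in\mathbb N^J$, and call it with $J=\emptyset$.

The procedure samples $A[\gamma]$. For each resulting flower $\Phi$, with core $K$ and core value $\alpha$, it samples $B[\alpha]$. For each resulting flower $\Psi$, with core $K'$ and core value $\gamma'$, it sets $J'=K'\setminus(K\cup J)$ and proceeds as follows.

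1. If $J'\ne\emptyset$, it extends $\gamma$ by $\gamma'|_{J'}$ and recurses on $J\cup J'$.
2. If $J'=\emptyset$ and $\gamma'$ agrees with $\gamma$ on $K'\setminus K$, it inspects $\Phi\times\Psi$. If there is a compatible pair, the whole computation stops with that pair. Otherwise, it stops with a hole.

If the computation never stops in Step 2, we report that no compatible pair exists.

We first justify the hole in Step 2. Every pair in $\Phi\times\Psi$ is compatible on $K$, because the members of $\Phi$ equal $\alpha$ there and $\Psi$ lies in $B[\alpha]$. Every pair is also compatible on $K'\setminus K\subseteq J$, because the members of $\Psi$ equal $\gamma$ there and $\Phi$ lies in $A[\gamma]$. So if no pair is compatible, then every pair fails on $V=I\setminus(K\cup K')$. Both flowers take distinct values in each coordinate of $V$, and hence their restrictions to $V$ form a hole.

Next, suppose that $(a,b)\in A\times B$ is compatible. We show by downward induction on $|J|$ that a call with $\gamma=b|_J$ stops the computation.

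As $a\in A[\gamma]$, Lemma 4.2 gives a flower $\Phi$ whose core value $\alpha$ agrees with $a$ on $K\setminus J$. Then $b\in B[\alpha]$. Indeed, on $K\setminus J$ we use that $a$ and $b$ are compatible. On $K\cap J$ we use that $\alpha$ is compatible with $\gamma=b|_J$.

Lemma 4.2 now gives a flower $\Psi$ whose core value agrees with $b$ on $K'\setminus K$. If $J'\ne\emptyset$, the recursive call again uses a restriction of $b$, and the induction hypothesis applies. Otherwise, Step 2 applies.

The recursion has depth at most $k$, and each call makes at most $M^2$ further calls. All tests are entries of core values of the other family. ∎

### 4.3 Bounding the Number of Evaluations

The next lemma answers arbitrarily many tests with few queries.

**Lemma 4.4.** *Let $F\subseteq[0..n]^I$. There is a procedure that receives an arbitrarily long sequence of requests $\beta\in[0..n]^I$, one at a time. For each request, it returns a vector of $F[\beta]$, correctly reports that $F[\beta]$ is empty, or stops with a hole of order $h$. It takes time $M^{O(k)}$ per request and makes $M^{O(k)}$ queries to $F$ over the whole sequence. The tests in each query are a restriction of a request.*

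*Proof.* The procedure visits pairs $(J,\gamma)$ with $\gamma\in\mathbb N^J$. On its first visit to a pair, it samples $F[\gamma]$ and stores the flowers. Each stored flower receives an initially empty list of *misses*.

To process $\beta$, start with $J=\emptyset$ and repeat the following steps for the pair $(J,\beta|_J)$.

1. Choose a flower $\Phi$ of this pair, with core $K$, whose core value is compatible with $\beta$ on $K\setminus J$. If there is none, report that $F[\beta]$ is empty.
2. If a member of $\Phi$ is compatible with $\beta$, return it.
3. Let $V=I\setminus(J\cup K)$. If $\beta|_V$ differs in every coordinate from each miss of $\Phi$, add it as a new miss. If $\Phi$ now has $h$ misses, stop with a hole.
4. Choose $v\in V$ such that $\beta_v$ is the $v$-entry of some miss of $\Phi$, and add $v$ to $J$.

Step 1 is correct. Any $x\in F[\beta]$ lies in $F[\beta|_J]$, and the flower that Lemma 4.2 provides for $x$ is a valid choice.

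Every member of $\Phi$ is compatible with $\beta$ on $J\cup K$. So if we reach Step 3, then $V$ is non-empty and every member is incompatible with $\beta$ on $V$. The misses take distinct values in every coordinate by construction. Thus, $h$ misses form a hole with the restriction of $\Phi$ to $V$.

After Step 3, either $\beta|_V$ is a miss or it shares a value with one. So the coordinate in Step 4 exists. Since $J$ grows, there are at most $k+1$ rounds.

The successor of a pair in Step 4 is determined by a flower, one of its misses, and a coordinate. Each pair therefore has at most $Mhk\le M^2$ successors over the whole sequence. Hence, only $M^{O(k)}$ pairs are ever visited, and each costs at most $M$ queries. ∎

### 4.4 Dynamic Programming Algorithm

*Proof of Main Theorem 1.* We consider queries to the languages $L[t,\lambda]$ in which all tests are admissible. Two procedures answer them. The procedure Ask at a node calls Evaluate at the same node, and Evaluate calls Ask at the children. If a hole is found anywhere, the run is aborted.

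**The procedure Ask.** The *frame* of a query consists of $t$, $\lambda$, the set $I$ of tested coordinates, and the probes on $X_t\setminus I$. Let $F$ be the set of restrictions to $I$ of the vectors in $L[t,\lambda]$ that satisfy these probes. We keep one instance of Lemma 4.4 for each frame and pass the tests to it as a request.

A query to $F$ becomes a query to $L[t,\lambda]$ when we add the probes of the frame. Its tests are admissible, and we answer it by Evaluate. With each restriction we store the full vector from which it came.

**The procedure Evaluate.** We follow the recurrences of Section 3.2.

- At a leaf, we answer directly.
- When a vertex $v$ is introduced, we check its requirement on the value $0$ and pass on the rest of the query.
- When an edge is introduced, we add $e$ to the tests, subtract $e$ from the residues, and ask the child.
- When $v$ is forgotten, we add the test $0$ at $v$ and ask the child for both labels of the recurrence.

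In each case, the new tests are admissible.

Consider a join node, and let $\beta\in\mathbb N^I$ be the tests. We try all splits $s=s_1+s_2$ and, for each probe $(p,r)$, all splits $r\equiv r_1+r_2\pmod p$. For one such choice, let $L_i$ consist of the vectors in $L[t_i,(Z,s_i)]$ that have the residues $r_i$. Set
$$A=\{x|_I+\beta:x\in L_1\},\qquad B=\{y|_I:y\in L_2\}.$$
The query has a solution exactly if, for some choice, $A\times B$ contains a compatible pair. In that case $x+y$ is an answer.

We apply Lemma 4.3. Its queries to $A$ and $B$ translate into calls of Ask at $t_1$ and $t_2$. A test $b_v$ for $A$ becomes the test $\beta_v+b_v$ at $t_1$, and probes for $A$ are shifted by $\beta$. The tests for $B$ have the form $x_v+\beta_v$ with $x\in L_1$. By Observation 3.4, all these tests are admissible, and the entries of $A$ are at most $n$.

By induction over the decomposition, all answers are correct unless the run is aborted. We finish by asking the empty query at the root for every $s$.

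**Running time.** Each node has at most $2^k(n+1)(P^2+1)^k$ frames. By Lemma 4.4, each frame causes $M^{O(k)}$ calls of Evaluate during the entire run. By Lemma 4.3, each call of Evaluate makes at most $(n+1)P^kM^{O(k)}$ calls of Ask. Apart from its subcalls, each call takes time $M^{O(k)}n^{O(1)}$. The total time is therefore
$$M^{O(k)}n^{O(1)}=(kh)^{O(k^3)}(\log n)^{O(k^2)}n^{O(1)}.$$

We run the algorithm for $h=2,4,8,\dots$ until a run is not aborted. Every hole that it finds has dimension at most $k$ and entries in $[0..n]$. So the last run has $h\le2\,\mathrm{hole}_k(n)$, which gives the stated bound. If the holes are small, then for each fixed $k$ the first two factors are $n^{o(1)}$, and hence at most $f(k)\cdot n$. ∎

### 4.5 Pairs with Small Matchings

*Proof of Main Theorem 4, Part 2.* We compute bottom-up *representative* subsets $R[t,\lambda]\subseteq L[t,\lambda]$. This means that every admissible vector compatible with a member of $L[t,\lambda]$ is also compatible with a member of $R[t,\lambda]$.

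Applying the recurrences to representative subsets of the children gives a representative set of candidates. At nodes with one child, this follows by translating the admissible vector as in Evaluate. At a join node, let $x+y$ be compatible with $b$. Replace $x$ by a representative $x'$ that is compatible with $b+y$, and then replace $y$ by a representative that is compatible with $b+x'$. Both vectors are admissible by Observation 3.4.

We scan the candidates. We keep $x$ if some admissible $b$ is compatible with $x$ but with no member of the set $R$ kept so far. The result is still representative. The kept vectors and their witnesses $b$ form a half-induced matching, so $|R|\le\mathrm{him}_k(n)$.

To decide whether $b$ exists, consider for each $v\in X_t$ and each admissible $b_v$ with $x_v+b_v\in\tau_v$ the set
$$\{v\}\cup\{y\in R:y_v+b_v\notin\tau_v\}.$$
A witness exists if and only if $|X_t|$ of these sets cover $X_t\cup R$. This is one call of the oracle.

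If both sets have VC-dimension at most $\Delta$, then Fact 3.3 leaves at most $(|R|+1)^\Delta$ distinct sets for each $v$. We can then try all combinations instead. The total time is $(\mathrm{him}_k(n)+1)^{O((\Delta+1)k)}n^{O(1)}$, which is FPT for small matchings. ∎

## 5 Lower Bound for the Problem with Counters

In Sections 5 and 6, the sets $\sigma,\rho$ are non-empty and $0\notin\rho$. Set $r_0=\min\rho$. If $\sigma$ is infinite, fix $s_0,g\ge1$ with $s_0,s_0+g\in\sigma$. If $\sigma$ is finite, set $s_0=\min\sigma$ and $g=1$.

**Definition 5.1 (Counter Selection).** An instance consists of a sequence of *selectors*, each with a non-empty list of *options*, and a set of *counters*.

- A counter $C$ has an offset $o_C\in\mathbb N$, a non-empty interval of selectors, and a type $\tau_C\in\{\sigma,\rho\}$. If $\sigma$ is finite, all counters have type $\rho$.
- An option $\omega$ has a load $\mu(\omega,C)\in\mathbb N$ for each counter $C$. The load is zero unless the selector of $\omega$ lies in the interval of $C$.

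Numbers are written in unary. The task is to choose one option per selector such that every counter $C$ satisfies
$$o_C+g\sum_{\omega\text{ chosen}}\mu(\omega,C)\in\tau_C.$$
The *width* is the largest number of intervals that contain a common selector.

We call a half-induced matching *normal* if the vectors within each of its two lists are congruent modulo $g$, and if no coordinate has type $\sigma$ when $\sigma$ is finite.

**Lemma 5.2.** *There is a constant $c_0$ such that every half-induced matching of dimension $d$ and order $q\ge2c_0^d$ yields a normal one of dimension at most $d$ and order at least $q/c_0^d$, without increasing the entries.*

*Proof.* If $\sigma$ is infinite, group the indices $i$ by the residues of $a^i$ and $b^i$ modulo $g$, and keep a largest group. Here $c_0=g^2$.

If $\sigma$ is finite, then $a^i_v,b^i_v\le\max\sigma$ in every coordinate $v$ of type $\sigma$. Group the indices by these entries and keep a largest group. Here $c_0=(\max\sigma+1)^2$. All remaining pairs are compatible on these coordinates, so we can delete the coordinates. Some coordinate remains because the order is at least two. ∎

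**Lemma 5.3.** *Suppose we are given a normal half-induced matching of order $q\ge2$ and dimension $d$ with entries at most $H$. Then Chained Multicolored Clique with $N\ge2$ reduces, in time polynomial in $\kappa,N,q,d,H$, to Counter Selection of width at most $12\kappa^2dD$, where $D=\lceil\log N/\log q\rceil$.*

*Proof.* Name the vertices of each class by distinct words in $[1..q]^D$. Call two distinct classes *linked* if they lie in equal or consecutive layers.

Each class gets a selector whose options are its vertices. Each linked pair gets a selector whose options are the edges between its two classes. If there is no such edge, we output a fixed no-instance.

For every linked pair, each of its two classes $U$, and each position in $[1..D]$, we create two groups of $d$ counters. Both groups have the type of the matching. Let $i$ be the letter in this position of the vertex chosen for $U$. Let $j$ be the corresponding letter of the endpoint in $U$ of the edge chosen for the pair. We arrange that the first group has the values $a^i+b^j$ and the second group has the values $a^j+b^i$.

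To do so, give the counter for coordinate $v$ the offset $(a^1_v\bmod g)+(b^1_v\bmod g)$. Give an option that should contribute a number $z$ the load $\lfloor z/g\rfloor$. Normality ensures that the values are as claimed.

If $i=j$, both groups are satisfied. If $i<j$, the first is violated, and if $j<i$, the second is violated. Thus, all counters are satisfied exactly if the chosen edges join the chosen vertices.

Order the selectors by layer, where a linked pair belongs to the lower of its layers. The interval of a counter consists of all selectors in the one or two layers of its linked pair. A layer meets at most $3\kappa^2$ linked pairs, and each pair has $4dD$ counters. ∎

## 6 Realizing Counters

**Lemma 6.1.** *There is a polynomial-time reduction from Counter Selection of width $w$ to $(\sigma,\rho)$-MinDomSet on graphs with a path decomposition of width $2w+O(1)$.*

### 6.1 Construction of the Graph

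Some vertices are designated as *forced*. A *forced clique* is a new copy of $K_{s_0+1}$ whose vertices are all forced. We start with $r_0$ forced cliques and designate one vertex in each of the first $r_0-1$ as an *anchor*.

**Switches.** Let $z=\max(r_0,g)\cdot(s_0+1)$. A *switch* has three parts $Y_1,Y_2,Y_3$, each numbered by $\mathbb Z_z$. Each part is divided, in the same way, into disjoint copies of $K_{s_0+1}$. For $i<j$, vertex $x\in Y_i$ is adjacent to $y\in Y_j$ if $(y-x)\bmod z<r_0$. Any two parts are thus joined by an $r_0$-regular bipartite graph.

A switch is in *state* $i$ if exactly the part $Y_i$ is selected. A *regular selection* consists of all forced vertices and one part of each switch. All regular selections have the same size $\ell$, which is the size bound of our instance.

**Counters of type $\rho$.** Such a counter $C$ is one non-forced vertex $c$. It is adjacent to one vertex in each of $o_C$ forced cliques. A switch *feeds* $C$ by having $g$ vertices of $Y_2$ adjacent to $c$.

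**Counters of type $\sigma$.** Here $s_0\ge1$. Such a counter $C$ consists of two forced vertices $c,c'$. We add $o_C$ forced cliques, and in each of them replace one edge $uu'$ by the edges $uc$ and $u'c'$.

To let a switch feed $C$, choose one edge $uu'$ in each of $g$ cliques of a part, using the same numbers in all three parts. Call the endpoints *ports*. Then modify the switch as follows.

1. Delete the chosen edges and all edges between equally numbered ports.
2. Add two forced cliques, and pick vertices $f$ and $f'$, one from each.
3. For each chosen edge $uu'$ in $Y_2$, add the edges $uc$ and $u'c'$.
4. For each chosen edge $uu'$ in $Y_1$ or $Y_3$, add the edges $uf$ and $u'f'$.

**Demands.** A *demand* on a set $T$ of non-anchor vertices consists of $\ell+1$ new *guards*. Each guard is adjacent to $T$ and to all anchors. We place a demand on every forced non-anchor vertex. In every switch, we also place a demand on each triple with one vertex from each part.

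Fix a representative vertex in each part. For two switches and sets $O,O'\subseteq\{1,2,3\}$, we can impose the *link* "the first state lies in $O$ if and only if the second lies in $O'$". We use two demands on representatives. One covers the states $O$ of the first switch and the states outside $O'$ of the second. The other covers the remaining three-state complements in both switches.

A regular selection meets both sets if and only if the link holds. In that case it meets each set exactly once.

**Selectors.** Each option $\omega$ gets a *block* of $1+\sum_C\mu(\omega,C)$ switches, of which $\mu(\omega,C)$ feed $C$. Each switch feeds at most one counter. We arrange all switches of a selector in a row, block by block.

Within a block, links make the states of consecutive switches equal. Between consecutive blocks, we use the link with $O=\{2,3\}$ and $O'=\{3\}$. Two more demands on representatives require the first switch of the row to have state $1$ or $2$, and the last to have state $2$ or $3$.

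The sequences of block states that meet these conditions are exactly those of the form $1\cdots1\,2\,3\cdots3$. The unique block in state $2$ represents the chosen option.

### 6.2 Properties of the Constructed Graph

*Proof of Lemma 6.1.* We first count selected neighbors in a regular selection.

- A switch vertex has $s_0$ selected neighbors if it is selected and $r_0$ otherwise. For a port, the deletions remove exactly one selected neighbor in either case, and its new forced neighbor restores the count.
- A vertex of a forced clique has $s_0$ selected neighbors. The exceptions are the vertices $f,f'$, which have $s_0$ or $s_0+g$.
- A vertex of counter $C$ has $o_C$ selected neighbors, plus $g$ for each feeding switch in state $2$. It is selected exactly if $C$ has type $\sigma$.
- A guard for $T$ has $r_0-1$ selected neighbors, plus one for each selected vertex of $T$.

Given a solution of Counter Selection, take the regular selection that represents it. This selection meets every demanded set exactly once, so each guard has $r_0$ selected neighbors. By the list above, it is a $(\sigma,\rho)$-set of size $\ell$.

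Conversely, let $S$ be a $(\sigma,\rho)$-set with $|S|\le\ell$. Every demand has an unselected guard, and this guard needs at least $r_0$ selected neighbors. So $S$ meets every demanded set. The demands on single vertices, of which there is at least one, also force all anchors into $S$. Hence, $S$ contains all forced vertices.

The demands on triples imply that $S$ contains a whole part of every switch. These vertices already exhaust the size bound, so $S$ is a regular selection. It satisfies all links and therefore chooses one option per selector. The degree conditions at the counter vertices say that this choice is a solution.

For the path decomposition, put the anchors into every bag. Keep the at most two vertices of a counter in the bags throughout its interval. Sweep along the row of each selector, holding two consecutive switches and their forced cliques. Insert the remaining forced cliques and the guards one at a time. The width is $2w+O(1)$, and the graph has polynomial size. ∎

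### 6.3 Combining the Results

*Proof of Main Theorem 4, Part 1.* If the matchings are not small, there are $k$ and $\varepsilon>0$ with $\mathrm{him}_k(H)\ge H^\varepsilon$ for infinitely many $H$. By Lemma 5.2, there are infinitely many $N$ with a normal matching of order $N$, dimension at most $k$, and entries $N^{O(1)}$.

For these $N$, apply Lemma 5.3 with $D=1$, followed by Lemma 6.1. We obtain a graph of size $(\kappa N)^{O(1)}$ and pathwidth $O(\kappa^2)$, where the hidden constants do not depend on $\kappa$. Hard-wire the matching and the required initial segments of $\sigma$ and $\rho$. An FPT algorithm then gives a constant $c$ such that, for every $\kappa$, Chained Multicolored Clique has circuits of size $N^c$ for infinitely many $N$. This contradicts Hypothesis 1.2. ∎

*Proof of Main Theorem 4, Part 3.* For each $\kappa$, Lemma 5.2 gives a normal matching of dimension one and order $q\ge2^{\kappa^2}$. Then $\kappa^2D\le\kappa^2+\log N$. The two reductions give a graph of size $f(\kappa)N^{O(1)}$ with a path decomposition of width $O(\kappa^2+\log N)$.

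An algorithm with running time $c^{\mathrm{pw}}n^{O(1)}$ would solve this instance in time $f'(\kappa)N^{O(1)}$, with an exponent independent of $\kappa$. Again, this contradicts Hypothesis 1.2. ∎

**Remark 6.2.** Suppose that matchings of a fixed dimension, of order $q$ and with entries $q^{O(1)}$, can be computed in time $q^{O(1)}$ for all $q$. Then the reduction in Part 1 is uniform, and $(\sigma,\rho)$-MinDomSet is XNLP-hard under fpt-reductions. If both sets are decidable in polynomial time, then the matching in Part 3 can be found by exhaustive search, and the assumption $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$ suffices.

## 7 Random Sets and Filled Holes

Call a hole *generic* if $a^i_v+b^j_v=a^{i'}_{v'}+b^{j'}_{v'}$ implies $(i,j)=(i',j')$.

**Lemma 7.1.** *A hole of dimension $d$ and order $q\ge d^2u^4$ contains a generic hole of order $u$.*

*Proof.* Draw $u$ vectors from each list, independently and uniformly. There are at most $d^2u^4/2$ equations with $(i,j)\ne(i',j')$ to avoid.

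If $i\ne i'$, fix all draws except that of $a^i$. The equation then determines $a^i_v$. The $q$ candidates have distinct values in coordinate $v$, so the equation holds with probability at most $1/q$. If $i=i'$, then $j\ne j'$, and we argue in the same way with $b^j$.

Some outcome therefore avoids all equations. In this outcome no vector is drawn twice, so it is a generic hole. ∎

### 7.1 Almost All Pairs

In dimension one, sharper estimates than the following are known from the study of random Cayley sum graphs [21]. We need all dimensions.

*Proof of Main Theorem 2.* Fix $d$ and set $u=\lceil p^{-d}(2d+2)\ln(n+2)\rceil$. Consider a type and two lists of $u$ vectors in $[0..n]^d$ whose sums satisfy the genericity condition.

Each of the $u^2$ pairs is compatible with probability at least $p^d$. These events depend on disjoint sets of integers, so they are independent. A generic hole of order $u$ therefore exists with probability at most
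$$2^d(n+1)^{2du}\exp(-p^du^2)\le2^d(n+2)^{-2}.$$
By the Borel–Cantelli lemma, almost surely this happens for only finitely many $n$, for every $d$. Lemma 7.1 gives $\mathrm{hole}_k(n)=O(\log^4n)$ for every fixed $k$. Main Theorem 1 proves the first claim.

Almost surely, $\sigma$ is non-empty, and for every $q$ there is a $z\in\rho$ with $z\ge q$ and $z-1,\dots,z-q+1\notin\rho$. The numbers $a^i=i-1$ and $b^j=z-j+1$ form a half-induced matching of order $q$. So $\mathrm{him}_1$ is unbounded, and Part 3 of Main Theorem 4 proves the second claim. ∎

### 7.2 The Dichotomy for Supersets

*Proof of Main Theorem 3.* Every hole of a pair of supersets is a hole of $(\sigma,\rho)$. If the holes of $(\sigma,\rho)$ are small, Main Theorem 1 thus applies to all supersets.

Otherwise, there are a type of dimension $d$, an $\varepsilon>0$, and infinitely many $n$ with a hole of this type, of order at least $n^\varepsilon$, and with entries at most $n$. We enlarge the sets in stages. First, add $1$ to both sets, and let $n_0=1$.

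In stage $e\ge1$, take such a hole for a sufficiently large $n=n_e$. Delete every vector of its first list that has an entry at most $2n_{e-1}$, and delete equally many vectors of the second list. By distinctness, at most $d(2n_{e-1}+1)$ vectors are deleted from each list. All remaining sums lie in $[2n_{e-1}+1..2n_e]$.

By Lemma 7.1, what remains contains a generic hole of order at least $n_e^{\varepsilon/5}$. For each index $i$ and coordinate $v$ of this hole, add $a^i_v+b^i_v$ to the set that belongs to coordinate $v$.

Let $(\sigma',\rho')$ be the result of all stages. Both sets are non-empty, and $0\notin\rho'$. In stage $e$, each pair $(a^i,b^i)$ has become compatible. No sum of a pair $(a^i,b^j)$ with $i\ne j$ is ever added: within the stage this follows from genericity, and the other stages use disjoint ranges. So these pairs remain incompatible.

Hence, $\mathrm{him}_d(n_e)\ge n_e^{\varepsilon/5}$ for the pair $(\sigma',\rho')$ and all $e$. By Part 1 of Main Theorem 4, $(\sigma',\rho')$-MinDomSet is not FPT. ∎

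### 7.3 Sets with Bounded Gaps

**Corollary 7.2.** *Let each of $\sigma$ and $\rho$ contain all non-squares or all integers that are not powers of two. Then all versions of $(\sigma,\rho)$-DomSet are FPT parameterized by treewidth.*

*Proof.* Let $\Delta$ bound the number of ways to write an integer in $[1..n]$ as a difference of two numbers missing from the same set. For powers of two, we can take $\Delta=1$. For squares, the factorization $x^2-y^2=(x-y)(x+y)$ and the divisor bound give $\Delta=n^{o(1)}$.

Consider a hole of order $q\ge k$ and dimension at most $k$. In some coordinate, at least $q^2/k$ pairs fail. Two vectors of the first list fail there together with at most $\Delta$ vectors of the second list. Double counting and convexity give
$$q\cdot\frac qk\Bigl(\frac qk-1\Bigr)\le\Delta q^2.$$
So $q\le k(k\Delta+1)$, and Main Theorem 1 applies. ∎

**Corollary 7.3.** *Let $\rho$ be the Thue–Morse set of integers with odd binary digit sum, and let $\sigma$ be non-empty. Then $(\sigma,\rho)$-MinDomSet is XNLP-hard under fpt-reductions, parameterized by pathwidth.*

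*Proof.* Let $q$ be a power of two. For $i,j\in[1..q]$, take $a^i=(i,i)$ and $b^j=(2q-j,\,4q-j)$, with both coordinates of type $\rho$.

If $i=j$, both sums are powers of two and lie in $\rho$. If $i<j$, the sums are $y$ and $y+2q$ for some $0<y<2q$. Their digit sums differ by one, so one of them is not in $\rho$. We thus have a half-induced matching of order $q$, and Remark 6.2 applies. ∎
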